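\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\rn}[1]{\chi_{#1\textup{-vr}}}
\newcommand{\lrn}{\rn{\ell}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{A Short Proof for Vertex Ranking of Degenerate Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring of the vertices of a graph with integers is an $\ell$-vertex-ranking if, in each connected subgraph of diameter at most $\ell$, the largest colour appears only once. Iacono, Micek, Morin, and Reed proved that, for fixed $d$ and $\ell\ge 2$, every $n$-vertex $d$-degenerate graph has an $\ell$-vertex-ranking with $O(n^{1-1/(\lfloor\ell/2\rfloor+1/2)}\log n)$ colours. We give a short proof of this theorem that uses independent uniform colours and linearity of expectation, with no concentration inequality. The proof lowers the power of the logarithm, and a small change removes the logarithm when $\ell$ is even. For $\ell=2$ this gives $O(n^{1/3})$ colours, matching the lower bound of Karpas, Neiman, and Smorodinsky.
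\end{abstract}

\section{Introduction}

A colouring $\varphi:V(G)\to\{1,\ldots,k\}$ of a graph $G$ is an \defin{$\ell$-vertex-ranking} if each connected subgraph of diameter at most $\ell$ has exactly one vertex of largest colour. We write $\lrn(G)$ for the least $k$ that admits such a colouring. This parameter interpolates between the chromatic number ($\ell=1$) and the treedepth ($\ell=\infty$). Its study began with Karpas, Neiman, and Smorodinsky~\cite{kns}, who call the case $\ell=2$ \defin{unique-superior colouring}.

A graph is \defin{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Trees and planar graphs need only a sublogarithmic number of colours, but already $2$-degenerate graphs can need polynomially many; see Table~\ref{previous}. Throughout, $d\ge1$ and $\ell\ge2$ are fixed integers, the constants in $O(\cdot)$ depend only on $d$ and $\ell$, $\log$ is the binary logarithm, and
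\[
  m:=\lfloor \ell/2\rfloor \enspace , \qquad
  \alpha:=1-\frac{1}{m+1/2}=\frac{2m-1}{2m+1} \enspace .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}\hline
Graph class & $\ell$ & Bound on $\lrn$ & Ref.\\ \hline
Trees & $2$ & $\Theta(\log n/\log\log n)$ & \cite{kns}\\
Planar & $\ge2$ & $\Theta(\log n/\log\log\log n)$ & \cite{bdjm}\\
$d$-degenerate, $d\ge 2$ & $2$ & $\Omega(n^{1/3})$ and $O(n^{1/2})$ & \cite{kns}\\
$d$-degenerate & $\ge2$ & $O(n^{\alpha}\log n)$ & \cite{immr}\\ \hline
$d$-degenerate & $\ge2$ & $O(n^{\alpha}\log^{1/(2m+1)} n)$ & Theorem~\ref{main}\\
$d$-degenerate & even & $O(n^{\alpha})$ & Theorem~\ref{even}\\ \hline
\end{tabular}
\caption{Worst-case bounds for $n$-vertex graphs.}
\label{previous}
\end{table}

The main theorem of Iacono, Micek, Morin, and Reed~\cite[Theorem~2]{immr} is the bound $O(n^\alpha\log n)$.\footnote{The statement in \cite{immr} formally allows $\ell=1$ and $n=1$. These cases have to be excluded, since $\alpha=-1$ in the first and $\log n=0$ in the second. For $\ell=1$, greedy colouring uses at most $d+1$ colours.} Their argument in fact gives the factor $\log^{5/6}n$, with further savings for $\ell\ge4$. The purpose of this paper is to give a short proof of their theorem, in the following stronger form.

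\begin{thm}\label{main}
Every $d$-degenerate graph $G$ with $n\ge2$ vertices satisfies
$\lrn(G)=O(n^{\alpha}\log^{1/(2m+1)}n)$.
\end{thm}

The outline of the proof comes from earlier work. As in \cite{kns}, vertices of large degree get colours of their own. As in \cite{immr}, the other vertices are split into levels, each level is coloured at random from its own palette, and a set $P$ of vertices meeting all offending paths is recoloured with larger colours.

The difficulty lies in recolouring $P$ cheaply. In \cite{immr} this is done by showing that \emph{every} vertex has few out-neighbours in $P$, in a suitable orientation of the $\ell$-th power of the graph. That requires a sequential colouring from adaptively chosen subpalettes, a stochastic domination argument, and a variance computation for Bernstein's inequality. We avoid all three. Each short path is charged to the vertex at which it first steps down to a lower level. The expected total charge of the paths ending in $P$ is so small that the heavily charged vertices can be deleted, after which $P$ is coloured greedily. This is an instance of the alteration method \cite[Chapter~3]{as}.

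Section~\ref{prelim} collects the tools and Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{variations}, which is not needed for Theorem~\ref{main}, proves two further results with the same tools.

\begin{thm}\label{even}
If $\ell$ is even, then every $n$-vertex $d$-degenerate graph $G$ satisfies $\lrn(G)=O(n^{1-2/(\ell+1)})$.
\end{thm}

With the lower bound from \cite{kns}, this shows that the largest value of $\rn{2}$ on $n$-vertex $d$-degenerate graphs is $\Theta(n^{1/3})$ for each $d\ge2$. The second result is the bounded-degree theorem from which \cite{immr} derives its main theorem, with $\log n$ in place of $\log^{5/4}n$.

\begin{thm}\label{degree}
Every $d$-degenerate graph $G$ with $n\ge2$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, satisfies $\lrn(G)=O(\Delta^{m-1/2}\log n)$.
\end{thm}

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and the length of a path is its number of edges. A \defin{violation} of a colouring is a path of length between $1$ and $\ell$ whose two ends both have the largest colour on the path. The first two observations are standard.

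\begin{obs}\label{violations}
A colouring is an $\ell$-vertex-ranking if and only if it has no violation. Consequently, $\lrn(G)\le\lrn(G-S)+|S|$ for every $S\subseteq V(G)$.
\end{obs}

\begin{proof}
A violation is a connected subgraph of diameter at most $\ell$ whose largest colour is repeated. Conversely, in any such subgraph, a shortest path between two vertices of largest colour is a violation. For the inequality, give the vertices of $S$ distinct colours larger than those used on $G-S$.
\end{proof}

\begin{obs}\label{greedy}
Suppose each vertex $x$ of a graph $H$ has a set $N(x)$ of size at most $t$, and each edge $xz$ of $H$ satisfies $z\in N(x)$ or $x\in N(z)$. Then $H$ is $\lfloor 2t\rfloor$-degenerate, so it has a proper colouring with at most $2t+1$ colours.
\end{obs}

\begin{proof}
A subgraph with $s$ vertices has at most $ts$ edges, so it has a vertex of degree at most $2t$.
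\end{proof}

The next lemma is the usual peeling of a sparse graph, used for rankings in \cite{kns,immr} and earlier for distributed colouring in \cite{be}.

\begin{lem}\label{levels}
Let $t\ge2$ and let $G$ be a $d$-degenerate graph with at most $n$ vertices. There is a map $\lambda:V(G)\to\{0,\ldots,\lfloor\log_t n\rfloor\}$ such that each vertex $v$ has at most $2dt$ neighbours $w$ with $\lambda(w)\ge\lambda(v)$.
\end{lem}

\begin{proof}
Let $V_0:=V(G)$, and let $V_{i+1}$ be the set of vertices of degree more than $2dt$ in $G[V_i]$. The degrees in $G[V_i]$ sum to at most $2d|V_i|$, so $|V_{i+1}|\le|V_i|/t$. Let $\lambda(v)$ be the largest $i$ with $v\in V_i$.
\end{proof}

Now let $G$ be $d$-degenerate with maximum degree at most $\Delta$, where $\Delta\ge1$. Fix the map $\lambda$ given by Lemma~\ref{levels} with $t=2$, and call $\lambda(v)$ the \defin{level} of $v$. When a path is traversed in a given direction, a \defin{descent} is a step to a vertex of strictly lower level. From any vertex there are at most $\Delta$ ways to make a descent and at most $4d$ ways to make any other step. By first choosing the length of a path and the positions of its descents, we see that at most
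\begin{equation}\label{count}
  \sum_{r=0}^{\ell}2^r(4d)^r\Delta^j=O(\Delta^j)
\end{equation}
paths of length at most $\ell$ start at a given vertex $v$ and have at most $j$ descents. (This way of counting appears in \cite{immr}, where it is attributed to Cairns.) Let $R_j(v)$ be the set of last vertices of these paths. Thus $v\in R_j(v)$ and $|R_j(v)|=O(\Delta^j)$.

\begin{lem}\label{split}
Every path $\Pi$ of length at most $\ell$ can be traversed, from one end $x$ to the other end $z$, with at most $m$ descents. Moreover, $\Pi$ has vertices $u$ and $v$ such that
\begin{enumerate}
\item[(i)] the subpaths from $x$ to $u$ and from $v$ to $u$ have no descents, and the subpath from $v$ to $z$ has at most $m-1$ descents; and
\item[(ii)] if no vertex of $\Pi$ has a higher level than $x$, then the subpath from $v$ to $x$ has no descents.
\end{enumerate}
\end{lem}

\begin{proof}
Each edge is a descent in at most one direction, so one of the two traversals has at most $\lfloor\ell/2\rfloor=m$ descents. Let its first descent go from $u$ to $v$; if it has none, let $u:=v:=z$. This gives (i). Under the hypothesis of (ii), the level is constant from $x$ to $u$, so it never drops on the way from $v$ back to $x$.
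\end{proof}

\section{The Proof}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
  K:=(n^{2m-1}\log n)^{1/(2m+1)} \enspace , \qquad \Delta:=n/K \enspace , \qquad k:=\lceil K/\log n\rceil \enspace .
\]
We must show that $\lrn(G)=O(K)$. Note that $n^{1/3}\le K\le n$, so $\Delta\ge1$, and that
\begin{equation}\label{balance}
  n\Delta^{2m-2}/k\le K^2 \enspace .
\end{equation}
At most $2dn/\Delta=2dK$ vertices have degree more than $\Delta$. By Observation~\ref{violations} we may delete them, so assume that $G$ has at most $n$ vertices and maximum degree at most $\Delta$. Define levels and the sets $R_j(v)$ in this graph, as in Section~\ref{prelim}.

\medskip\noindent\emph{Step 1: Colour at random.}
For each vertex $v$, choose $\sigma(v)\in\{1,\ldots,k\}$ independently and uniformly, and let $\varphi(v):=k\lambda(v)+\sigma(v)$. This uses at most $k(1+\log n)=O(K)$ colours. Let $P$ be the set of vertices $v$ for which there are distinct $x\in R_0(v)$ and $z\in R_{m-1}(v)$ with $\varphi(x)=\varphi(z)$. Then:
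\begin{enumerate}
\item[(a)] Any two distinct vertices get the same colour with probability at most $1/k$.
\item[(b)] Every violation of $\varphi$ contains a vertex of $P$.
\end{enumerate}
Property (a) is immediate. For (b), both ends of a violation have the highest level on it, so Lemma~\ref{split} gives a vertex $v$ on it whose sets $R_0(v)$ and $R_{m-1}(v)$ contain its ends $x$ and $z$, respectively.

\medskip\noindent\emph{Step 2: Delete the heavy vertices.}
Let $T$ be the set of triples $(u,v,z)$ with $u\in R_0(v)$ and $z\in R_{m-1}(v)$. This set does not depend on $\varphi$, and $|T|=O(n\Delta^{m-1})$. Call $(u,v,z)\in T$ \defin{active} if $z\in P$. By (a) and the union bound, each vertex lies in $P$ with probability $O(\Delta^{m-1}/k)$. By \eqref{balance}, the expected number of active triples is therefore
\[
  O(n\Delta^{m-1})\cdot O(\Delta^{m-1}/k)=O(K^2) \enspace .
\]
Fix an outcome with $O(K^2)$ active triples. Let $S$ be the set of vertices that are the first entry of more than $K$ active triples. Then $|S|=O(K)$, so by Observation~\ref{violations} it suffices to show that $\lrn(G-S)=O(K)$.

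\medskip\noindent\emph{Step 3: Recolour $P$ greedily.}
Let $H$ be the graph on $P\setminus S$ in which two vertices are adjacent if they are joined by a path of length at most $\ell$ in $G-S$. For $x\in P\setminus S$, let $N(x)$ be the set of last entries of the active triples whose first entry lies in $R_0(x)\setminus S$. Then $|N(x)|\le|R_0(x)|\cdot K=O(K)$.

Given an edge of $H$, apply Lemma~\ref{split}(i) to a path in $G-S$ that witnesses it. This names its ends $x$ and $z$, and gives $(u,v,z)\in T$ with $u\in R_0(x)$. The triple is active since $z\in P$, and $u\notin S$ since $u$ lies on the path. Hence $z\in N(x)$. By Observation~\ref{greedy}, $H$ has a proper colouring with $O(K)$ colours.

Recolour $P\setminus S$ with this colouring, using new colours larger than all those of $\varphi$. Suppose the resulting colouring of $G-S$ has a violation. If it avoids $P$, then it is a violation of $\varphi$, contrary to (b). If it meets $P$, then its ends have the same new colour, although they are adjacent in $H$. So there is no violation, and $\lrn(G-S)=O(K)$.
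\end{proof}

\section{Two Variations}\label{variations}

Steps 2 and 3 use only (a), (b), and \eqref{balance}, and the logarithm in Theorem~\ref{main} comes from giving each of $1+\log n$ levels its own palette. When $\ell$ is even, a bounded number of palettes is enough.

\begin{proof}[Proof of Theorem~\ref{even}]
Here $\ell=2m$. Let $K:=n^{\alpha}$, $\Delta:=n/K$, and $k:=\lceil K\rceil$, so that $K=\Delta^{m-1/2}$ and \eqref{balance} holds. Delete the vertices of degree more than $\Delta$, and define $\lambda$, descents, and $R_j$ as before. It suffices to find a random colouring $\varphi$ with $O(K)$ colours that satisfies (a) and (b), where $P$ is defined from $\varphi$ as in Step~1.

Lemma~\ref{levels} with $t=2\sqrt\Delta$ gives a second map $\mu:V(G)\to\{0,\ldots,2m+1\}$. Let $N(x)$ be the set of vertices $z\ne x$ that have a neighbour $y\in R_{m-1}(x)$ with $\mu(z)\ge\mu(y)$. Then $|N(x)|=O(\Delta^{m-1}\sqrt\Delta)=O(K)$. Let $F$ be the graph that joins each $x$ to every vertex of $N(x)$. By Observation~\ref{greedy}, the vertices can be ordered so that each has at most $D$ earlier neighbours in $F$, for an integer $D=O(K)$. In this order, choose $\sigma(v)$ uniformly from the values in $\{1,\ldots,D+k\}$ not taken by earlier neighbours of $v$ in $F$. Let $\varphi(v):=(D+k)\mu(v)+\sigma(v)$. This uses $O(K)$ colours, and (a) holds because each choice is among at least $k$ values.

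For (b), let $x_0,\ldots,x_r$ be a violation of $\varphi$. Its ends have the same value of $\sigma$, so they are not adjacent in $F$. They also maximize $\mu$ on the path. Hence each of the paths $x_0,\ldots,x_{r-1}$ and $x_r,\ldots,x_1$ has at least $m$ descents. Each of the $r\le2m$ edges contributes at most one descent to these two paths together. So every edge contributes one, and both paths have exactly $m$. In particular, the steps from $x_0$ to $x_1$ and from $x_r$ to $x_{r-1}$ are descents. It follows that $x_0\in R_0(x_1)$ and that $x_1,\ldots,x_r$ has $m-1$ descents. Thus $x_1\in P$.
\end{proof}

In Theorem~\ref{degree}, $n$ may be too large for the deletion in Step~2 to be affordable. For this result we keep the sequential colouring of \cite{immr}, and replace its analysis by the standard exponential moment argument.

\begin{proof}[Proof of Theorem~\ref{degree}]
Let $k:=\lceil\Delta^{m-1/2}\rceil$. Call a path, taken up to reversal, \defin{critical} if it has length between $1$ and $\ell$ and both its ends have the highest level on it. For each critical path $\Pi$, let $\gamma(\Pi)$ be the vertex $v$ given by Lemma~\ref{split}. By that lemma and \eqref{count}, each vertex equals $\gamma(\Pi)$ for $O(\Delta^{m-1})$ critical paths, and each $A\subseteq V(G)$ contains both ends of only $O(\Delta^m|A|)$ critical paths. So each non-empty $A$ has a vertex that is an end of only $O(\Delta^m)$ of the latter. Repeatedly removing such a vertex gives, in reverse, an order $w_1,\ldots,w_n$ in which each vertex is the later end of at most $D$ critical paths, where $1\le D=O(\Delta^m)$. Let $M:=D/k=O(k)$.

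Choose $\sigma(w_1),\ldots,\sigma(w_n)\in\{1,\ldots,2k\}$ in turn, and call a critical path \defin{bad} if its ends get the same value. At most $k$ values of $\sigma(w_i)$ would create more than $M$ bad paths with later end $w_i$; choose uniformly from the other values. The colouring $\varphi(v):=2k\lambda(v)+\sigma(v)$ uses $O(k\log n)$ colours. Each of its violations is a bad critical path, and so meets $P:=\{\gamma(\Pi):\text{$\Pi$ is bad}\}$.

Fix a vertex $p$. Let $a_i$ be the number of critical paths $\Pi$ with later end $w_i$ and $\gamma(\Pi)\in R_m(p)$, and let $X_i$ be the number of these that are bad. Then
\[
  a:=\sum_i a_i=O(\Delta^{2m-1})=O(k^2) \qquad\text{and}\qquad |P\cap R_m(p)|\le X:=\sum_i X_i \enspace .
\]
Given any choices for $w_1,\ldots,w_{i-1}$, we have $0\le X_i\le M$, and $X_i$ has conditional expectation at most $a_i/k$. Since $e^s\le1+2s$ for $0\le s\le1$, the conditional expectation of $e^{X_i/M}$ is at most $e^{2a_i/(kM)}$. Hence $\E(e^{X/M})\le e^{2a/(kM)}$. By Markov's inequality,
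\[
  X\le 2a/k+M\ln(2n)=O(k\log n)
\]
with probability at least $1-1/(2n)$. So, in some outcome, $N(p):=P\cap R_m(p)$ has size $O(k\log n)$ for every vertex $p$. By Lemma~\ref{split} and Observation~\ref{greedy}, the graph $H$ of Step~3, with $S=\emptyset$, has a proper colouring with $O(k\log n)$ colours. Recolouring $P$ as in that step completes the proof.
\end{proof}

\end{document}
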